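\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\PRAM}{\ensuremath{\mathsf{PRAM}}\xspace}
\newcommand{\HYBRID}{\ensuremath{\mathsf{HYBRID}}\xspace}
\newcommand{\HD}{\ensuremath{\mathsf{HD}}\xspace}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\dep}{\operatorname{depth}}

\title{Distributed Construction of Compact Routing Schemes\\
for Planar Graphs without Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the distributed and parallel construction of compact routing schemes for weighted
planar graphs. Dou, G\"otte, Hillebrandt, Scheideler, and Werthmann showed that a scheme with
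stretch $1+\epsilon$ and tables and labels of $O(\epsilon^{-1}\log^5 n)$ bits can be computed
w.h.p.\ in $\tO(\epsilon^{-3}\cdot\HD)$ rounds in \CONGEST, where \HD is the hop diameter, and in
$\tO(\epsilon^{-3})$ time in the \PRAM and \HYBRID models. We give a short proof of this theorem.
Their algorithm clusters the graph at random, at every distance scale and every level of a separator
recursion. Ours instead straightens the spanning tree from which the separator is taken, so that
one recursion serves all scales. The resulting algorithm is deterministic in \CONGEST and on the
\PRAM, and it yields tables of $O(\epsilon^{-1}\log^3 n)$ bits and labels of
$O(\epsilon^{-1}\log^4 n)$ bits.
\end{abstract}

\section{Introduction}

A routing scheme tells each node of a network where to send a packet next. A good scheme uses
nearly shortest routes and little memory, and ideally the network computes it on its own. In general
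graphs this computation is expensive. Near-optimal constructions take time polynomial in $n$ even
when the hop diameter is small, both in \CONGEST~\cite{LP13,EN18} and in \HYBRID~\cite{KS22}.

Planar graphs allow much more. Thorup~\cite{Tho04} obtained stretch $1+\epsilon$ with
polylogarithmic tables; see also Klein~\cite{Kle02} for distance oracles. The method is to split
the graph recursively along a few shortest paths and to route through \emph{portals} placed on
these paths. Li and Parter~\cite{LP19} used separator recursion in \CONGEST to compute exact distance
labels in $\tO(\HD^2)$ rounds. For the faster bound $\tO(\HD)$, the natural tool is the
\emph{approximate} shortest path algorithm of Rozho\v{n}, Grunau, Haeupler, Zuzic, and
Li~\cite{RGHZL22}.

Approximation creates one real difficulty. A $(1+\eta)$-approximate shortest path of length $\ell$
can waste length $\eta\ell$ inside a very small ball, so a single node can be close to very many
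portals. Dou et al.~\cite{DGHSW23} overcome this by making $\ell$ small. For every distance scale
and before every recursive step, they cut the graph into random clusters of small diameter. Their
later work~\cite{DGHSW25} (see also~\cite{Got25}) develops such clusterings for path-separable
graphs. More recently, Le, Tierno, and Yang~\cite{LTY26} computed approximate distance labels for
planar digraphs in \CONGEST through planar emulators, and Senge~\cite{Sen26} derived exact shortest
paths from such labels. We use none of these results.

Our question is the following: \emph{Is clustering needed at all?} It is not. We allow the
separator paths to be long, and ensure that each of their subpaths is within a factor $2$ of
shortest. This constant affects the number of trees that we build, but not the stretch.

\subsection{Model(s)}

The input is a connected planar graph $G=(V,E,w)$ with $n\ge2$ nodes, hop diameter \HD, and weights
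in $[1,W]$, where $W\le n^{O(1)}$. Nodes have $O(\log n)$-bit identifiers and know $n$ and $W$.
Each node addresses its edges by arbitrary fixed port numbers. We write $d_H$ for the distance in a
subgraph $H$, and $\tO$ hides factors polylogarithmic in $n$.

\paragraph{The \CONGEST model.} In each synchronous round, $O(\log n)$ bits can be sent over each
edge of $G$ in each direction.

\paragraph{The (CRCW-)\PRAM model.} Processors read and write concurrently in a shared memory that
holds the adjacency lists of $G$. We always use $\tO(n)$ processors.

\paragraph{The \HYBRID model.} In addition to the \CONGEST communication, each node can send and
receive $O(\log n)$ messages of $O(\log n)$ bits per round, to and from arbitrary
nodes~\cite{AHKSS20}. As in~\cite{DGHSW23}, we reach this model by a known simulation.

\begin{lemma}[Feldmann, Hinnenthal, and Scheideler~\cite{FHS20}]\label{lem:sim}
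A CRCW \PRAM algorithm with $N$ processors and time $T$, whose input is a graph of arboricity $a$,
can be simulated in \HYBRID on that graph in $O(a/\log n+T(N/n+\log n))$ rounds, w.h.p.
\end{lemma}

\section{Our Contribution \& Structure of this Paper}\label{sec:contribution}

A routing scheme gives each node a \emph{table} and a \emph{label}. A packet carries the label of
its target, and each node chooses the next edge from this label and its own table. The
\emph{stretch} is the largest ratio between the length of a route and the distance between its
ends. We prove the main theorem of~\cite{DGHSW23} in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $G$ be a weighted planar graph as above and let $0<\epsilon\le1$. There is a routing scheme for
$G$ with stretch $1+\epsilon$, tables of $O(\epsilon^{-1}\log^3n)$ bits, and labels of
$O(\epsilon^{-1}\log^4n)$ bits that can be computed
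\begin{itemize}
\item deterministically in $\tO(\epsilon^{-3}\cdot\HD)$ rounds in \CONGEST,
\item deterministically in $\tO(\epsilon^{-3})$ time on a \PRAM with $\tO(n)$ processors, and
\item w.h.p.\ in $\tO(\epsilon^{-3})$ rounds in \HYBRID.
\end{itemize}
\end{theorem}

\noindent For $\epsilon>1$, use the scheme for $\epsilon=1$.

Section~\ref{sec:tools} collects the tools. Besides Lemma~\ref{lem:sim}, we import three results:
aggregation, planar embedding, and approximate shortest paths. All three are also black boxes
in~\cite{DGHSW23}. Everything else is proved here. Section~\ref{sec:straight} constructs
\emph{straight} spanning trees, Section~\ref{sec:cover} turns them into a tree cover, and
Section~\ref{sec:routing} derives the routing scheme.

Three parts of the earlier proof disappear: the pseudo-padded decomposition with its probabilistic
analysis, the independent repetitions, and the pruning of surplus trees. Lemma~\ref{lem:straight}
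takes their place. In addition, \cite{DGHSW23} needs one separator algorithm for \CONGEST, based on
face graphs, biconnectivity augmentation, and sampling~\cite{GP17,LP19}, and another for the \PRAM.
We replace both by one argument about intervals (Appendix~\ref{app:sep}).

Most ingredients have earlier sources. The recursion with portals is Thorup's~\cite{Tho04}, and
routing through a tree cover follows~\cite{TZ01,EN18,DGHSW23}. Lemma~\ref{lem:straight} is a special
case of the smoothing theorem of Rozho\v{n}, Haeupler, Martinsson, Grunau, and
Zuzic~\cite{RHMGZ23}, and its algorithm, with shifted windows and slowed-down edges, is theirs. We
give a short complete proof. Separators made of root paths go back to Lipton and
Tarjan~\cite{LT79}, and viewing non-tree edges as chords of an Euler tour is due to Kao, Teng, and
Toyama~\cite{KTT95}. Other deterministic distributed separator algorithms appear
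in~\cite{JMR25,ADW26}. Our contribution is the observation that straight trees and periodically
colored portals make clustering unnecessary, together with the short proofs.

\paragraph{Normalization.} If $\epsilon<1/n$, we round the weights up to multiples of $\epsilon$,
collect the graph at one node, run Dijkstra's algorithm from every source, and hand out complete
next-hop tables. These have $O(n\log n)$ bits and take $\tO(n^2\log(1/\epsilon))$ time, which is
within all bounds. Otherwise, let $k=\lceil11/\epsilon\rceil$ and replace each weight $w(e)$ by
$\lceil kw(e)\rceil$. Stretch $1+5/k$ for the new weights gives stretch
$(1+5/k)(1+1/k)\le1+\epsilon$ for the old ones. After renaming, we may therefore assume that
\emph{the weights are integers in $[1,W]$, that $1/\epsilon$ is an integer of size $O(n)$, and that
the goal is stretch $1+5\epsilon$.}

\section{Tools \& Techniques}\label{sec:tools}

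A node counts as its own ancestor and descendant. In a rooted forest, the \emph{root path} of $v$
joins $v$ to its root, and its weighted length is the \emph{depth} of $v$.

\paragraph{Aggregation.} A \emph{basic step} is one of the following operations on
$O(\log n)$-bit integers.
\begin{enumerate}
\item Each node exchanges a value with each neighbor, and computes a minimum or prefix sums over
its incident edges.
\item Given a subgraph, each node learns the minimum of the values in its component.
\item Given a rooted forest in $G$, each node learns the sum of the values of its ancestors and
the sum of the values of its descendants.
\end{enumerate}

\begin{lemma}[\cite{GH16b,GH21,GZ22} for \CONGEST; \cite{JaJa92} for the \PRAM]\label{lem:basic}
On a planar graph, a basic step can be performed deterministically in $\tO(\HD)$ rounds in
\CONGEST and in $\tO(1)$ time on the \PRAM.
\end{lemma}

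\paragraph{Planar embedding.} We embed $G$ once. Every subgraph inherits the embedding.

\begin{lemma}[\cite{GH16a} for \CONGEST; \cite{RR94} for the \PRAM]\label{lem:embed}
The clockwise order of the edges at every node, for one plane drawing of $G$, can be computed
deterministically in $\tO(\HD)$ rounds in \CONGEST and in $\tO(1)$ time on the \PRAM.
\end{lemma}

\paragraph{Approximate SSSP.} We call the following an \emph{SSSP call with accuracy $\eta$}.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{RGHZL22}}]\label{thm:sssp}
Let $0<\eta\le1$. Let $H$ be a subgraph of $G$ with any positive integer weights, and let $S$ be a
set of sources $z$ with integer offsets $o(z)\ge0$. Suppose weights and offsets are at most
$n^{O(1)}$. One can compute a forest $F\subseteq H$ that spans the components of $H$ meeting $S$
and whose roots are sources, such that every $v\in F$ with root $z$ satisfies
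\[
o(z)+d_F(z,v)\le(1+\eta)\min_{y\in S}\bigl(o(y)+d_H(y,v)\bigr).
\]
This takes $\tO(\eta^{-2}\cdot\HD)$ rounds in \CONGEST and $\tO(\eta^{-2})$ time on the \PRAM,
deterministically.
\end{theorem}

The cited theorems treat $H=G$ with zero offsets (on the \PRAM, merge the sources into one). The
form above follows directly. Replace each source of positive offset by a new leaf, attached to it
by an edge of that weight. This preserves planarity and adds at most $2$ to the hop diameter, and
each leaf is simulated by its neighbor. Give the edges outside $H$ a polynomial weight $B$ larger
than twice the sum of all other weights. After the call, discard the new leaves and all nodes of
depth at least $B$.

\paragraph{Tour numbering.} Let $C$ be a connected subgraph with $m\ge1$ edges and a rooted spanning
tree $T$. A \emph{half-edge} is a pair $(v,e)$ with $e\in E(C)$ incident to $v$, and $v$ is its
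\emph{owner}. We number the half-edges $1,\dots,2m$ by visiting the root, as follows. To
\emph{visit} $v$, go clockwise through its edges, ending with the edge to its parent (at the root,
start anywhere). For each edge $e$, give $(v,e)$ the next number, and if $e$ leads to a child,
visit that child. The numbers given out during the visit of $v$ form an interval $J(v)$. It
consists exactly of the half-edges owned by descendants of $v$. Hence
\begin{equation}\label{eq:anc}
u\text{ is an ancestor of }v\iff J(v)\subseteq J(u).
\end{equation}
The numbering takes $O(1)$ basic steps, for all components of a subgraph at once. Indeed, $|J(v)|$
is the sum of the degrees of the descendants of $v$. From these sizes, prefix sums at $v$ give the
numbers of its half-edges and the first number of each child's interval, all relative to
$\min J(v)$. A sum over ancestors then gives $\min J(v)$.

\paragraph{Path separators.} The next lemma is proved in Appendix~\ref{app:sep}.

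\begin{lemma}\label{lem:sep}
Let $C\subseteq G$ be connected with $m\ge1$ edges, and let $T$ be a rooted spanning tree of $C$.
There are four root paths of $T$, not necessarily distinct, such that deleting their nodes from $C$
leaves only components with at most $m/2$ edges. They can be found in $O(1)$ basic steps, for all
components of a subgraph at once.
\end{lemma}

\section{Straight Spanning Trees (on General Graphs)}\label{sec:straight}

An approximate shortest path tree controls only the paths that start at the root. We need control
over all their subpaths.

\begin{definition}[Straight Tree]
A rooted spanning tree $T$ of a connected graph $C$ is \emph{straight} if
$d_T(u,v)\le2\,d_C(u,v)$ whenever $u$ is an ancestor of $v$.
\end{definition}

\begin{lemma}\label{lem:straight}
Straight trees for all components of a subgraph $H$ can be computed with $O(\log n)$ basic steps
and $O(\log n)$ SSSP calls of accuracy $\Omega(1/\log n)$.
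\end{lemma}

The idea is to give the nodes heights that grow quickly along tree edges but have no sudden jumps.
Each iteration halves the size of the jumps. An SSSP call errs in proportion to the values it
computes, so we run it on narrow windows of heights, measured from the bottom of each window.

\begin{proof}
Write $d=d_H$ and let $L=2\lceil\log_2(nW)\rceil$, so that $2^L\ge LnW$. Root each component at
its node of smallest identifier. Call $h\colon V(H)\to\mathbb Z_{\ge0}$ \emph{steep} if it vanishes
at the roots and every other node $v$ has a neighbor $u$ in $H$ with $h(v)\ge h(u)+L\,w(uv)$. For
$\alpha=L,L+1,\dots,2L$ we compute a steep $h$ such that
\begin{equation}\label{eq:inv}
h(v)<h(u)+\alpha\,d(u,v)+\delta\quad\text{for all }u,v,\qquad\text{where }\delta=2^{2L-\alpha}.
\end{equation}

This suffices. For $\alpha=2L$ we have $\delta=1$, so integrality gives
$h(v)-h(u)\le2L\,d(u,v)$. Each non-root node takes a neighbor that witnesses steepness as its
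parent. Heights decrease towards parents, so this defines a spanning tree $T$ of each component.
For an ancestor $u$ of $v$ we get $L\,d_T(u,v)\le h(v)-h(u)\le2L\,d(u,v)$, as required.

For $\alpha=L$, grow a spanning forest from the roots by one SSSP call, and let $h$ be $L$ times
the depth. Then $h$ is steep and $0\le h<LnW\le\delta$.

Now suppose $h$ is steep and satisfies \eqref{eq:inv} for some $\alpha<2L$. Put $\beta=\alpha+1$
and, for the analysis only,
\[
g(v)=\min_u\bigl(h(u)+\beta\,d(u,v)\bigr).
\]
Then $0\le g\le h$, and $g(v)\le g(u)+\beta\,d(u,v)$ for all $u,v$. It is enough to find a steep
$h'$ with $g\le h'<g+\delta/2$, because then
$h'(v)<g(u)+\beta\,d(u,v)+\delta/2\le h'(u)+\beta\,d(u,v)+\delta/2$.

\emph{Computing $h'$.} Let $M=\beta\delta$, and call $[jM,(j+2)M)$ the \emph{window} $j\in\mathbb Z$.
The windows of each parity $\sigma\in\{0,1\}$ partition the real line. For each $\sigma$, make one
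SSSP call with accuracy $\eta=1/(8L)$ on the following instance. Keep the edges of $H$ whose two
ends have heights in the same window of parity $\sigma$, and multiply their weights by $\beta$.
Every node $z$ is a source, with offset $h(z)-jM$, where $j$ is its window. Let $F_\sigma$ be the
resulting forest. Measuring $d_{F_\sigma}$ in the original weights, set
\[
h_\sigma(v)=h(z)+\beta\,d_{F_\sigma}(z,v)\quad\text{for the root $z$ of $v$ in $F_\sigma$},
\qquad h'=\min\{h,h_0,h_1\}.
\]
This takes $O(1)$ basic steps, and all numbers are polynomial in $n$. By the definition of $g$, we
have $h'\ge g$.

\emph{The function $h'$ is steep.} It vanishes at the roots since $0\le h'\le h$. Let $v$ be
another node. If $h'(v)=h(v)$, the old witness still works. Otherwise $h'(v)=h_\sigma(v)<h(v)$ for
some $\sigma$. Then $v$ is not a root of $F_\sigma$, and its parent $u$ in $F_\sigma$ satisfies
$h'(v)=h_\sigma(u)+\beta\,w(uv)\ge h'(u)+L\,w(uv)$.

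\emph{The bound $h'<g+\delta/2$.} Fix $v$, let $u$ attain the minimum in $g(v)$, and let $P$ be a
shortest $u$--$v$ path in $H$. By \eqref{eq:inv},
\[
h(u)+\beta\,d(u,v)=g(v)\le h(v)<h(u)+\alpha\,d(u,v)+\delta,
\]
so $d(u,v)<\delta$. By \eqref{eq:inv} again, any two heights on $P$ differ by less than
$\alpha\delta+\delta=M$. Hence they all lie in one window $j$, and the call for the parity $\sigma$
of $j$ keeps all of $P$. In that call, the source $u$ offers $v$ the value
$h(u)-jM+\beta\,d(u,v)=g(v)-jM$, which is at most $h(v)-jM<2M$. Theorem~\ref{thm:sssp} gives
$h_\sigma(v)-jM\le(1+\eta)(g(v)-jM)$. Therefore
\[
h'(v)\le h_\sigma(v)<g(v)+2\eta M=g(v)+\frac{\beta\delta}{4L}\le g(v)+\frac\delta2.\qedhere
\]
\end{proof}

\section{An Efficient Algorithm for Tree Covers}\label{sec:cover}

We now build a few forests such that every pair of nodes has a good route through the root of some
tree.

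\begin{lemma}[Tree Cover]\label{lem:cover}
One can compute $O(\epsilon^{-1}\log^2n)$ rooted forests in $G$ with the following property. Any
two distinct nodes $s,t$ lie in a common tree of some forest $F$ with
\[
\dep_F(s)+\dep_F(t)\le(1+5\epsilon)\,d_G(s,t).
\]
This takes $\tO(\epsilon^{-3}\cdot\HD)$ rounds in \CONGEST and $\tO(\epsilon^{-3})$ time on the
\PRAM.
\end{lemma}

Let $K=20/\epsilon$. A \emph{scale} is a power of two $\Delta\in[1,nW]$. Start with $H=G$ and repeat
the following \emph{level} $\lfloor\log_2|E|\rfloor+1$ times, ignoring isolated nodes.
\begin{enumerate}
\item \textbf{Straighten.} Compute a straight tree in each component of $H$
(Lemma~\ref{lem:straight}).
\item \textbf{Separate.} In each of these trees, find the four root paths $Q_1,\dots,Q_4$ of
Lemma~\ref{lem:sep}.
\item \textbf{Color portals.} For each $i\in\{1,\dots,4\}$ and each scale $\Delta$, put each node
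$q$ of $Q_i$ into \emph{block} number $\lfloor\dep(q)/(\epsilon\Delta)\rfloor$. The highest node of
each nonempty block is its \emph{portal}. The \emph{color} of a portal is its block number modulo
$K$.
\item \textbf{Grow forests.} For each $i$, each $\Delta$, and each color, make one SSSP call on $H$
with accuracy $\epsilon$ and zero offsets. The sources are the corresponding portals in all
components. Output the forest.
\item \textbf{Recurse.} Delete the nodes of all paths $Q_i$ from $H$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
There are $O(\log n)$ levels, and each outputs $O(K\log n)$ forests. A node of $Q_i$ recognizes
that it is a portal by comparing its depth with that of its parent. The running time thus follows
from Theorem~\ref{thm:sssp} and Lemmas~\ref{lem:basic}, \ref{lem:embed}, \ref{lem:sep},
and~\ref{lem:straight}.

Consider two distinct sources of one call in Step~4 that lie in the same component. Their block
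numbers differ by at least $K$, so their distance along $Q_i$ exceeds
$(K-1)\epsilon\Delta\ge19\Delta$. Since the tree is straight,
\begin{equation}\label{eq:far}
\text{distinct sources of one call are at distance more than $9\Delta$ in $H$.}
\end{equation}

Let $P$ be a shortest $s$--$t$ path in $G$, let $d$ be its length, and choose the scale with
$\Delta\le d<2\Delta$. Each level at least halves the largest number of edges in a component, so no
edge survives all levels. Consider the first level that deletes a node $x$ of $P$, say $x\in Q_i$.
At the start of this level, $P\subseteq H$. Let $p$ be the portal of the block of $x$ for $i$ and
$\Delta$. Then $d_H(x,p)<\epsilon\Delta$, and so
\[
d_H(s,p)+d_H(t,p)\le d+2\epsilon\Delta\le(1+2\epsilon)\,d,
\qquad d_H(s,p),\;d_H(t,p)<3\Delta.
\]
Let $F$ be the forest grown for $i$, $\Delta$, and the color of $p$. Let $p'$ be the root of $s$ in
$F$. Then $d_H(s,p')\le\dep_F(s)\le(1+\epsilon)\,d_H(s,p)<6\Delta$. Hence $d_H(p,p')<9\Delta$, and
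$p'=p$ by \eqref{eq:far}. In the same way, $p$ is the root of $t$. Finally,
\[
\dep_F(s)+\dep_F(t)\le(1+\epsilon)\bigl(d_H(s,p)+d_H(t,p)\bigr)
\le(1+\epsilon)(1+2\epsilon)\,d\le(1+5\epsilon)\,d.\qedhere
\]
\end{proof}

\section{Computing the Routing Scheme}\label{sec:routing}

Compute the forests of Lemma~\ref{lem:cover} and discard their one-node trees. Two stages remain.

\subsection{Stage 1: Route within Each Forest}

We use the heavy-edge scheme for trees~\cite{TZ01,FG01}. Fix a forest $F$ and compute the tour
numbering of each of its trees, taking $C=T$. The edge from $v$ to a child $c$ is \emph{heavy} if
$|J(c)|>|J(v)|/2$, and \emph{light} otherwise. The children's intervals are disjoint subsets of
$J(v)$, so $v$ has at most one heavy edge to a child. Each light edge at least halves the interval,
so a root path has at most $\log_2(2n)$ light edges. Each node $v\in F$ gets two entries.
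\begin{itemize}
\item Its \emph{table entry} holds the identifier of its root, its depth, the ends of $J(v)$, and
the ports to its parent and to its heavy child, if these exist. This is $O(\log n)$ bits.
\item Its \emph{label entry} holds the identifier of its root, its depth, the ends of $J(v)$, and
the light edges on its root path. An edge is named by the identifier of its upper end and its port
there. This is $O(\log^2n)$ bits.
\end{itemize}

\begin{lemma}\label{lem:tree}
The entries for $F$ can be computed in $O(\log n)$ basic steps. From its own table entry and the
label entry of $t\ne v$, a node $v$ can tell whether $t$ is in its tree. If so, it can tell whether
it is an ancestor of $t$, and it can find the first edge of the tree path to $t$.
\end{lemma}

\begin{proof}
Root identifiers and depths are sums over ancestors. So is the \emph{rank} of a light edge, which is
the number of light edges on the root path of its lower end. A root path has at most one light edge
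of each rank. Thus one further sum over ancestors per rank delivers the names of these edges.

The node $v$ compares root identifiers and then applies \eqref{eq:anc}. If it is not an ancestor of
$t$, the path starts with its parent edge. Otherwise, the path starts with the listed light edge
whose upper end is $v$, if there is one, and with the heavy edge if there is none.
\end{proof}

\subsection{Stage 2: Combine the Forests}

The table of a node is its identifier followed by its table entries for all forests, in a fixed
order. The entry is blank for a forest that does not contain the node. Labels are formed in the
same way from the label entries.

Fix a target $t$. For a forest $F$ in which $v$ and $t$ share a tree, define
\[
\phi_F(v)=\begin{cases}
\dep_F(t)-\dep_F(v)&\text{if $v$ is an ancestor of $t$,}\\
\dep_F(t)+\dep_F(v)&\text{otherwise.}
\end{cases}
\]
A node $v\ne t$ that holds a packet for $t$ picks a forest $F$ minimizing $\phi_F(v)$. It forwards
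the packet along the first edge of the path to $t$ in $F$. Such a forest exists by
Lemma~\ref{lem:cover}, and $v$ has all the information it needs by Lemma~\ref{lem:tree}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi(v)=\min_F\phi_F(v)\ge0$. Suppose $v$ picks $F$ and forwards the packet to $v'$. If $v$ is
an ancestor of $t$, then $\phi_F(v')=\phi_F(v)-w(vv')$. Otherwise $v'$ is the parent of $v$, and
$\phi_F(v')\le\dep_F(t)+\dep_F(v')=\phi_F(v)-w(vv')$. In both cases $\Phi(v')\le\Phi(v)-w(vv')$.
So a packet starting at $s\neq t$ reaches $t$ along a route of length at most $\Phi(s)$. By
Lemma~\ref{lem:cover}, $\Phi(s)\le(1+5\epsilon)\,d_G(s,t)$. This is the stretch required by the
normalization in Section~\ref{sec:contribution}.

There are $O(\epsilon^{-1}\log^2n)$ forests. Hence tables have $O(\epsilon^{-1}\log^3n)$ bits and
labels have $O(\epsilon^{-1}\log^4n)$ bits. Computing them adds $\tO(\epsilon^{-1})$ basic steps to
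the time of Lemma~\ref{lem:cover}, which proves the bounds for \CONGEST and the \PRAM. Planar graphs
have arboricity at most $3$, so Lemma~\ref{lem:sim} gives the bound for \HYBRID. There, each node
fetches its table and label with $\tO(\epsilon^{-1})$ further simulated reads.
\end{proof}

\section{Outlook \& Future Work}

Planarity enters the proof only through Lemma~\ref{lem:sep} and the running times of the imported
routines. In particular, the construction needs only separators made of a few paths that are
locally shortest up to a constant factor. It would be interesting to find such separators equally
simply in graphs that exclude a fixed minor. Also, the factor $\epsilon^{-3}$ arises only from
making $\tO(\epsilon^{-1})$ SSSP calls of accuracy $\epsilon$, so an SSSP algorithm with a better
dependence on $\epsilon$ would improve Theorem~\ref{thm:main} directly.

\appendix
\section{Computation of Separators}\label{app:sep}

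\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Take the tour numbering of $C$ with respect to $T$. Each non-tree edge defines a \emph{chord}
$[x,y]$, where $x<y$ are the numbers of its half-edges. No two chords \emph{cross}, that is,
$x<x'<y<y'$ never occurs. To see this, consider the boundary of a thin neighborhood of $T$ in the
drawing. It is a simple closed curve that meets the non-tree half-edges in the order of their
numbers. The remaining parts of the non-tree edges are disjoint arcs outside this curve, so their
ends cannot alternate along it. Add two dummy chords $[m,m+1]$ and $[1,2m]$, which cross nothing.

Call a chord $[x,y]$ \emph{central} if $x\le m<y$. Since central chords do not cross, they are
nested. Let $[a,b]$ be the longest central chord with $b-a\le m$, and let $[a',b']$ be the shortest
central chord with $b'-a'\ge m$. Both exist because of the dummies, and
\[
a'\le a\le m<b\le b'.
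\]
Delete every node $v$ for which $J(v)$ contains one of $a',a,b,b'$. The deleted nodes are the
ancestors of the owners of these four half-edges, so they form four root paths. The other numbers
fall into four \emph{classes}:
\[
(a,b),\qquad(a',a),\qquad(b,b'),\qquad[1,2m]\setminus[a',b'].
\]
Each class has at most $m$ elements. For the first and the last, this follows from
$b-a\le m\le b'-a'$. The second is contained in $[1,m]$ and the third in $[m+1,2m]$.

If $v$ survives, the interval $J(v)$ avoids $a',a,b,b'$ and therefore lies in a single class. We
claim that adjacent survivors have the same class. For a tree edge, this holds because one interval
contains the other. For a non-tree edge, its chord crosses neither $[a,b]$ nor $[a',b']$. So its
ends can lie in different classes only if it runs from $(a',a)$ to $(b,b')$. But then it is a
central chord whose length is strictly between $b-a$ and $b'-a'$. This contradicts the choice of
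$[a,b]$ if that length is at most $m$, and the choice of $[a',b']$ otherwise. Thus all half-edges of
a surviving component lie in one class, and the component has at most $m/2$ edges.

For the implementation, the root $r$ announces $m=|J(r)|/2$, and the ends of each non-tree edge
exchange their numbers. Two minimum computations in each component then give $[a,b]$ and $[a',b']$.
Each node $v$ tests locally which of the four numbers lie in $J(v)$.
\end{proof}

\end{document}
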